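\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}

\title{On unavoidable induced subgraphs in stable graphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gy\'arf\'as and Sumner conjectured that a graph of sufficiently large chromatic number contains either a large clique or an induced copy of any prescribed forest. We prove this for stable graphs, with a polynomial bound. For every $\ell$ there is $C$ such that a graph with no half-graph of height $\ell$ and with chromatic number greater than $n^C$ contains $K_n$, or else contains, as induced subgraphs, every forest on $n$ vertices and a cycle of length at least $n$. This extends the stable Ramsey theorem of Malliaris and Shelah from the order of a graph to its chromatic number. We also prove a version for uncountably chromatic graphs.
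\end{abstract}

\maketitle

\section{Introduction}

Chudnovsky, Kim, Oum and Seymour \cite{CKOS} listed the induced subgraphs that cannot be avoided in a large prime graph. Malliaris and Terry \cite{MT} gave a second proof, with better bounds, which begins by asking how stable the graph is. A graph is \emph{$\ell$-edge-stable} if it has no half-graph of height $\ell$. By a theorem of Malliaris and Shelah \cite{MS}, such a graph has a clique or independent set of polynomial size. The broader proposal of \cite{MT} is to develop a model-theoretic Ramsey theory, in which stability governs which induced subgraphs must appear and how soon.

We apply this point of view to a central problem about unavoidable induced subgraphs. Gy\'arf\'as \cite{Gy75} and Sumner \cite{Su} conjectured that for every forest $T$, the graphs with no induced copy of $T$ have chromatic number bounded by a function of their clique number. Only forests can have this property, since there are graphs of large girth and large chromatic number \cite{Er}. The conjecture has been proved for special trees, among them paths \cite{Gy87}, subdivided stars \cite{Sc} and trees of radius two \cite{KP}; see the survey \cite{SS}. Weaker conclusions for general trees appear in \cite{Sc,NSS1,NSS2}. Polynomial bounds are scarcer, and the five-vertex path was settled only recently \cite{Ng25}. Even the Erd\H{o}s--Hajnal property for all paths, which polynomial bounds would imply, dates from this year \cite{Ng26,HZZ}.

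The closest earlier work keeps $T$ arbitrary and restricts the host graph. R\"odl proved the conjecture for graphs with no $K_{t,t}$ subgraph. Kierstead and Penrice \cite{KP} showed that such graphs even have bounded degeneracy when they omit $T$, and Scott, Seymour and Spirkl \cite{SSS} made the bound polynomial in $t$. Graphs with no long induced cycle are in a similar position. Their chromatic number is bounded in terms of their clique number \cite{CSS}, and their degeneracy is polynomial in $t$ when $K_{t,t}$ is excluded \cite{BBP}.

Our main result, Theorem \ref{main}, proves the Gy\'arf\'as--Sumner conjecture for all edge-stable graphs. It also treats long induced cycles. The bound is polynomial in the clique number and the size of the forest simultaneously, with an exponent depending only on $\ell$. For the edgeless forest this gives back the Ramsey theorem of \cite{MS} for graphs. For arbitrary graphs, it follows that large chromatic number forces a large clique, a large induced bipartite half-graph, or every small forest.

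Every graph with no $K_{t,t}$ subgraph is $2t$-edge-stable, but the stable case does not reduce to R\"odl's theorem. For example, the shift graph has as vertices the pairs $i<j$ from $\{1,\dots,m\}$, with $(i,j)$ adjacent to $(j,k)$. These graphs are triangle-free, $\ell$-edge-stable for a fixed $\ell$, and of unbounded chromatic number. Yet their induced subgraphs with no $K_{t,t}$ have chromatic number bounded in terms of $t$. So complete bipartite subgraphs have to be used in the argument. We represent their sides by types, and use the rank of these types as the induction parameter.

We do not prove the conjecture for graphs with arbitrarily tall half-graphs, where this rank is unbounded. Nor do we determine the best exponent. In terms of the Littlestone dimension $d$, our exponent for forests is $(d+1)^4$, and one linear in $d$ is necessary.

The last section gives an infinitary version: an edge-stable graph with uncountable chromatic number and no infinite clique contains every countable rayless tree as an induced subgraph. This complements the work of Halevi, Kaplan and Shelah \cite{HKS}, who find shift graphs as (not necessarily induced) subgraphs under stronger assumptions of stability and size.

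\tableofcontents

\section{Definitions and notation}

Graphs are simple, and they are finite except in Section \ref{infinitary}. Let $G=(V,E)$ be a graph. We write $N(v)$ for the set of neighbors of $v$, $\omega(G)$ for the clique number, and $\chi(X)$ for the chromatic number of the subgraph $G[X]$ induced on $X\subseteq V$. The graph $G$ \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and otherwise it \emph{omits} $H$. We use the following terms.
\begin{enumerate}[$\bullet$]
\item A \emph{hole} is an induced cycle of length at least four.
\item A \emph{half-graph of height $n$} in $G$ consists of distinct vertices $a_1,\dots,a_n,b_1,\dots,b_n$ with $a_ib_j\in E$ exactly when $i\le j$. Other pairs are unrestricted. If both sides are independent, the induced subgraph is the \emph{bipartite half-graph} $H_n$.
\item $G$ is \emph{$\ell$-edge-stable} if it has no half-graph of height $\ell$, and \emph{edge-stable} if this holds for some $\ell$.
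\item $G$ is \emph{prime} if there is no $X\subseteq V$ with $1<|X|<|V|$ such that each vertex outside $X$ is adjacent to all or none of $X$.
\item A class of graphs is \emph{hereditary} if it is closed under induced subgraphs. It is \emph{(polynomially) $\chi$-bounded} if $\chi(G)\le f(\omega(G))$ for all its members $G$, for some (polynomial) function $f$.
\item Sets $\sigma,\tau\subseteq V$ \emph{agree on} $A$ if $\sigma\cap A=\tau\cap A$. A vertex $y$ \emph{agrees with $\sigma$ on $A$} if $N(y)$ does.
\end{enumerate}

As in \cite{MT}, $2^{<s}$ is the tree of binary strings of length less than $s$. We write $\triangleleft$ for ``is a proper initial segment of''. The next notion is Shelah's $2$-rank \cite{Sh}, also called Littlestone dimension \cite{Li}. It plays the part that the tree rank plays in \cite{MT}.

\begin{definition}
Let $\F$ be a family of subsets of $V$. We write $\dim\F\ge s$ if there are vertices $v_\eta$ for $\eta\in2^{<s}$ and sets $\sigma_\nu\in\F$ for $\nu\in\{0,1\}^s$ with the following property: whenever $\eta\triangleleft\nu$, we have $v_\eta\in\sigma_\nu$ if and only if the digit of $\nu$ following $\eta$ is $1$. The \emph{dimension} $\dim\F$ is the largest such $s$, with $\dim\emptyset=-1$. For $Y\subseteq V$ let $\dim Y=\dim\{N(y):y\in Y\}$. The dimension of $G$ is $\dim V$.
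\end{definition}

Dimension is monotone under inclusion, and the following are immediate.
\begin{enumerate}[(D1)]
\item For $s\geq 0$, $\dim\F\ge s+1$ if and only if, for some $v$, both $\{\sigma\in\F:v\in\sigma\}$ and $\{\sigma\in\F:v\notin\sigma\}$ have dimension at least $s$. In particular, a family with two members has dimension at least $1$.
\item If $\dim Y\ge s$, then some subset of $Y$ of size at most $2^s$ has dimension at least $s$.
\item A family that shatters a set of size $s$ has dimension at least $s$.
\end{enumerate}

We will also use three standard facts.

\begin{fact}[Shelah \cite{Sh}; see {\cite[Lemma 6.7.9]{Ho}}]\label{hodges}
For every $\ell$ there is $d$ such that every $\ell$-edge-stable graph, finite or infinite, has dimension at most $d$.
\end{fact}

\begin{fact}[Sauer--Shelah \cite{Sa}]\label{sauer}
A family of subsets of an $m$-element set that shatters no set of size $d+1$ has at most $(m+1)^d$ members.
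\end{fact}

\begin{fact}[\cite{dBE}]\label{digraph}
A loopless digraph, finite or infinite, with all out-degrees at most $k$ has a proper coloring with $2k+1$ colors.
\end{fact}

\section{Main theorem and outline of proof}

\begin{theorem}\label{main}
For every $\ell\ge1$ there is $C$ such that the following holds for all $n\ge2$. If $G$ is $\ell$-edge-stable and $\chi(G)>n^C$, then either
\begin{enumerate}[(1)]
\item $G$ contains $K_n$, or
\item $G$ contains every forest on $n$ vertices, and also a hole of length at least $n$.
\end{enumerate}
\end{theorem}

Explicit bounds are given in Theorems \ref{trees} and \ref{holes}. We record three consequences, proved in Section \ref{finitary}. The first has no stability hypothesis.

\begin{corollary}\label{unavoidable}
For every $n$ there is $N$ such that every graph of chromatic number at least $N$ contains $K_n$, or the bipartite half-graph $H_n$, or every forest on $n$ vertices.
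\end{corollary}

A $\chi$-bounded hereditary class need not be polynomially $\chi$-bounded \cite{BDW}. For stable graphs with finitely many further forbidden induced subgraphs, the two notions coincide.

\begin{corollary}\label{dichotomy}
Let $\ell\ge3$, let $\mathcal H$ be a finite set of graphs, and let $\C$ be the class of $\ell$-edge-stable graphs omitting every member of $\mathcal H$. If $\mathcal H$ includes a forest, then $\C$ is polynomially $\chi$-bounded. Otherwise $\C$ is not $\chi$-bounded.
\end{corollary}

Finally, stability is only needed for the prime members of a class.

\begin{corollary}\label{prime}
Let $\C$ be a hereditary class whose prime members are $\ell$-edge-stable. If the graphs in $\C$ omit a fixed forest, or omit all sufficiently long holes, then $\C$ is polynomially $\chi$-bounded.
\end{corollary}

The proof of Theorem \ref{main} has three steps.

In Section \ref{treelemma} we define a \emph{type} to be a set that looks like a neighborhood on every small set of vertices. Each $X\subseteq V$ receives a rank $\rho(X)\le d$, and sets of rank $-1$ are independent. The types responsible for the rank of $X$ are its \emph{ports}. Because their rank is maximal, each vertex of $X$ lies in few of them.

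In Section \ref{lowering} we consider walks through the ports. From a port $p$ we move to a vertex that imitates $p$, and then to a new port containing that vertex and avoiding everything seen so far. If such walks cannot be continued for long, then $X$ splits into polynomially many sets of smaller rank.

In Section \ref{finitary} we show that if they can be continued for long, then they build any small induced tree, and also a long hole. So in a graph that omits one of these, $d+1$ rounds of splitting produce a proper coloring.

\section{Tree lemma}\label{treelemma}

In this section and the next, $G=(V,E)$ is a finite $\ell$-edge-stable graph of dimension at most $d$ and clique number $\omega$. We fix an integer $K\ge\omega+2^{d+1}$ and put
\[
b=2(K+1)^d .
\]

\begin{definition}\label{types}
Let $X\subseteq V$. A set $\sigma\subseteq V$ is a \emph{type over $X$} if for every $A\subseteq V$ with $|A|\le K$, some vertex of $X$ agrees with $\sigma$ on $A$. Let $S(X)$ be the set of types over $X$.

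Put $S^0=S(V)$. Let $S^{r+1}$ consist of those $\sigma\in S^r$ such that for every $A\subseteq V$ with $|A|\le K$, some member of $S^r$ other than $\sigma$ agrees with $\sigma$ on $A$.
\end{definition}

Note that $N(y)\in S(X)$ for all $y\in X$, and that $S(Y)\subseteq S(X)$ when $Y\subseteq X$. The sets $S^r$ are finite analogues of the Cantor--Bendixson derivatives of a space of local types \cite{Sh}. Sets that are consistent with a family on all small subsets also appear in learning theory; see \cite{CF}. The proof of part (3) below is modeled on the construction of good sets in \cite{MS}.

\begin{lemma}[Tree lemma]\label{tree}
\leavevmode
\begin{enumerate}[(1)]
\item $\dim S(V)\le d$.
\item $S^{d+1}=\emptyset$.
\item If a vertex $x$ lies in at least $b$ members of $S^r\cap S(X)$, then it lies in a member of $S^{r+1}\cap S(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a witness to $\dim S(V)\ge d+1$, each set $\sigma_\nu$ is tested on only $d+1\le K$ vertices. It can therefore be replaced by a neighborhood, which gives $\dim V\ge d+1$.

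(2) We show by induction on $r$ that if $\sigma\in S^r$ and $|A|+r\le K$, then the members of $S^0$ that agree with $\sigma$ on $A$ form a family of dimension at least $r$. This is clear for $r=0$. Let $\sigma\in S^{r+1}$ and $|A|+r+1\le K$. Choose $\tau\in S^r$, different from $\sigma$, that agrees with $\sigma$ on $A$, and choose a vertex $v$ on which they differ. Apply the inductive hypothesis to $\sigma$ and to $\tau$ with the set $A\cup\{v\}$, and then apply (D1). Taking $A=\emptyset$ and $r=d+1$, we see that (2) follows from (1).

(3) Call $\sigma\subseteq V$ a \emph{limit} of a family $\F$ if for every $A$ with $|A|\le K$, at least two members of $\F$ agree with $\sigma$ on $A$. We claim that if $\dim\F\le s$ and $|\F|\ge2(K+1)^s$, then $\F$ has a limit.

For $s=0$ there is no such family, so let $s\ge1$. Each vertex $v$ divides $\F$ into the sets that contain $v$ and those that do not. By (D1), one of these two parts, say $\F_v$, has dimension at most $s-1$. If $|\F_v|\ge2(K+1)^{s-1}$ for some $v$, then $\F_v$ has a limit by induction, and this is a limit of $\F$. Otherwise define $\sigma$ so that, for each $v$, the members of $\F$ differing from $\sigma$ at $v$ are exactly those in $\F_v$. On a set of size at most $K$, the number of members agreeing with $\sigma$ is then at least
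\[
2(K+1)^s-2K(K+1)^{s-1}\ge2 .
\]
This proves the claim.

Now let $\F$ consist of the members of $S^r\cap S(X)$ that contain $x$. By (1) and the claim, $\F$ has a limit $\sigma$. Taking $A=\{x\}$ gives $x\in\sigma$. On any set of size at most $K$, $\sigma$ agrees with a type over $X$, and hence with a vertex of $X$. So $\sigma\in S(X)\subseteq S^0$. Finally, if $j\le r$ and $\sigma\in S^j$, then $\sigma\in S^{j+1}$, because $\F\subseteq S^j$ and one of any two members of $\F$ differs from $\sigma$. Hence $\sigma\in S^{r+1}$.
\end{proof}

\begin{definition}
The \emph{rank} $\rho(X)$ of a set $X\subseteq V$ is the largest $r$ such that some member of $S^r\cap S(X)$ intersects $X$. If there is no such $r$, then $\rho(X)=-1$.
\end{definition}

\begin{corollary}\label{rank}
Let $X\subseteq V$.
\begin{enumerate}[(1)]
\item $\rho(X)\le d$, and if $\rho(X)=-1$ then $X$ is independent.
\item If $r\geq 0$ and $\rho(X)\le r$, then each vertex of $X$ lies in fewer than $b$ members of $S^r\cap S(X)$.
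\end{enumerate}
\end{corollary}

\begin{proof}
If $x,y\in X$ are adjacent, then $N(y)$ belongs to $S^0\cap S(X)$ and intersects $X$. The remaining assertions follow from Lemma \ref{tree}(2) and (3).
\end{proof}

The next lemma says that types divide up the vertex set no more finely than neighborhoods do.

\begin{lemma}\label{queries}
\leavevmode
\begin{enumerate}[(1)]
\item Let $q\in S(V)$ and $0\le s\le d$. If $Y_1\subseteq q$ and $Y_0\subseteq V\setminus q$ both have dimension at least $s$, then $\dim(Y_0\cup Y_1)\ge s+1$.
\item Let $F\subseteq S(V)$. As $y$ ranges over $V$, the set $\{q\in F:y\in q\}$ takes at most $(|F|+1)^d$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (D2) we may assume $|Y_0\cup Y_1|\le2^{s+1}\le K$. A vertex agreeing with $q$ on $Y_0\cup Y_1$ is adjacent to all of $Y_1$ and none of $Y_0$. Now apply (D1).

(2) Otherwise, by Fact \ref{sauer}, there are $q_0,\dots,q_d\in F$ and a set $Y$ of $2^{d+1}\le K$ vertices realizing every pattern of membership in $q_0,\dots,q_d$. Choose a vertex $v_i$ agreeing with $q_i$ on $Y$. The neighborhoods of the vertices of $Y$ then shatter $\{v_0,\dots,v_d\}$, contrary to (D3).
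\end{proof}

We now bring in the clique number. For each type $p$, fix a maximal clique $Q_p$ of $G[p]$. A vertex that agrees with $p$ on $Q_p$ is adjacent to all of $Q_p$. By maximality,
\begin{equation}\label{outside}
\text{a vertex that agrees with $p$ on $Q_p$ does not lie in $p$.}
\end{equation}

\begin{lemma}\label{dominate}
Let $p\in S(X)$, and let $A\subseteq V$ satisfy $|A|+\omega+\ell\le K$. Then there is $D\subseteq X\setminus p$ with $|D|\le\ell$ such that every vertex of $D$ agrees with $p$ on $A$, and every vertex of $p$ has a neighbor in $D$.
\end{lemma}

\begin{proof}
Suppose not. We choose vertices $u_1,z_1,u_2,z_2,\dots,z_\ell,u_{\ell+1}$ in turn. Let $u_j\in X$ agree with $p$ on $A\cup Q_p\cup\{z_1,\dots,z_{j-1}\}$. By \eqref{outside}, $u_j\notin p$. If $j\le\ell$, then $\{u_1,\dots,u_j\}$ cannot serve as $D$, so there is $z_j\in p$ with no neighbor in this set.

For $1\le i,j\le\ell$, the vertex $z_i$ is adjacent to $u_{j+1}$ exactly when $i\le j$. This pattern shows that the $z_i$ are distinct and that the $u_{j+1}$ are distinct. The former lie in $p$ and the latter do not. So they form a half-graph of height $\ell$, a contradiction.
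\end{proof}

\section{Lowering the rank}\label{lowering}

\begin{definition}\label{ports}
Let $r\ge0$ and $Y\subseteq X\subseteq V$, with $\rho(X)\le r$. A \emph{port} is a member of $S^r\cap S(Y)$ that intersects $Y$. Let $\Pi_0$ be the set of ports. Given $\Pi_j$, let $\Pi_{j+1}$ be the set of $p\in\Pi_j$ with the following property:
\begin{quote}
for every $A\subseteq X$ with $|A|\le K-\omega$, there are $y\in Y$ and $q\in\Pi_j$ such that $y$ agrees with $p$ on $A$, $y\in q$, and $q\cap A=\emptyset$.
\end{quote}
The sets $\Pi_j$ depend on $X$, $Y$ and $r$.
\end{definition}

By Corollary \ref{rank}(2), every vertex of $X$ lies in fewer than $b$ ports. For trees we will only need the case $Y=X$.

\begin{theorem}\label{partition}
In the setting of Definition \ref{ports}, suppose that $\Pi_h=\emptyset$, where $1\le h\le K/2$. Then $Y$ can be partitioned into at most $(2K)^{(d+1)^3}$ sets of rank less than $r$.
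\end{theorem}

\begin{proof}
Each port $p$ has a \emph{level}, namely the $j<h$ with $p\in\Pi_j\setminus\Pi_{j+1}$. Fix a set $A_p\subseteq X$ with $|A_p|\le K-\omega$ witnessing that $p\notin\Pi_{j+1}$. Let $F_p$ be the set of ports that intersect $A_p$, so that $|F_p|+1\le Kb$. Call $y\in Y$ \emph{generic for $p$} if it agrees with $p$ on $A_p\cup Q_p$.

For $y\in Y$ put $P_j(y)=\{q\in\Pi_j:y\in q\}$. By the choice of $A_p$ and by \eqref{outside},
\begin{equation}\label{generic}
\text{if $p$ has level $j$ and $y$ is generic for $p$, then } P_j(y)\subseteq F_p\setminus\{p\}.
\end{equation}

It suffices to color $Y$ with at most $(2K)^{(d+1)^3}$ colors so that
\begin{equation}\label{goal}
\text{if $p$ is a port, $y\in p\cap Y$, and $y'$ is generic for $p$, then $y$ and $y'$ have different colors.}
\end{equation}
Indeed, suppose a color class $Y'$ has rank at least $r$. Then some $p\in S^r\cap S(Y')$ contains a vertex $y\in Y'$, and this $p$ is a port. Since $p\in S(Y')$ and $|A_p\cup Q_p|\le K$, some $y'\in Y'$ is generic for $p$. This contradicts \eqref{goal}.

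To keep the number of colors polynomial we use a heavy path decomposition, as in \cite{ST}, with dimension in place of size. For $0\le j<h$, the \emph{$j$-cell} of $y\in Y$ is
\[
C_j(y)=\{y'\in Y:P_j(y')=P_j(y)\}.
\]
We regard cells with different indices $j$ as different objects. Since $\Pi_{j+1}\subseteq\Pi_j$, we have $C_j(y)\subseteq C_{j+1}(y)$. Link a $j$-cell to the $(j+1)$-cell containing it if the two have the same dimension.

Any two distinct $j$-cells are separated by a port, which contains one and is disjoint from the other. So by Lemma \ref{queries}(1), each $(j+1)$-cell is linked to at most one $j$-cell. The links therefore arrange the cells into disjoint paths, which we call \emph{strands}. The cells of a strand are nested and have distinct indices. For fixed $y$, the dimension of $C_j(y)$ is nondecreasing in $j$ and lies between $0$ and $d$. Hence
\begin{equation}\label{changes}
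\text{the strand of $C_j(y)$ changes at most $d$ times as $j$ runs from $0$ to $h-1$.}
\end{equation}

Define a digraph on the strands as follows. Whenever $p$ is a port of level $j$, $y\in p\cap Y$, and $y'$ is generic for $p$, draw an arc from the strand of $C_j(y)$ to the strand of $C_j(y')$. By \eqref{generic} these are distinct $j$-cells, so the digraph has no loops.

To bound the out-degree of a strand, fix a vertex $y_0$ in its smallest cell. If a port $p$ of level $j$ gives an arc out of this strand, then $p$ contains the $j$-cell of the strand, and so $y_0\in p$. Thus fewer than $b$ ports give such arcs. For each of them, \eqref{generic} and Lemma \ref{queries}(2) show that the generic vertices lie in at most $(Kb)^d$ different $j$-cells. So the out-degree is at most $(b-1)(Kb)^d$. By Fact \ref{digraph}, the strands can be properly colored with $M=2b(Kb)^d$ colors.

Now color $y\in Y$ by the sequence of length $h$ whose $j$th entry is the color of the strand of $C_j(y)$. If $p,y,y'$ are as in \eqref{goal} and $p$ has level $j$, then the sequences of $y$ and $y'$ differ in the $j$th entry. So \eqref{goal} holds.

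By \eqref{changes}, each sequence consists of at most $d+1$ constant blocks. It is determined by their starting positions and values. Since $2h\le K$ and $Kb\le(2K)^{d+1}$, the number of sequences is at most
\[
(hM)^{d+1}\le(Kb)^{(d+1)^2}\le(2K)^{(d+1)^3}.\qedhere
\]
\end{proof}

\section{Finitary proof leveraging Theorem \ref{partition}}\label{finitary}

We begin with trees.

\begin{theorem}\label{trees}
Let $G$ be $\ell$-edge-stable, with dimension at most $d$ and clique number $\omega$. If $G$ omits some tree on $n$ vertices, then
\[
\chi(G)\le(2K)^{(d+1)^4},\qquad\text{where }K=\omega+(n+1)(\ell+1)+2^{d+1}.
\]
\end{theorem}

\begin{proof}
Let $T$ be the omitted tree. Let $r\ge0$ and $\rho(X)\le r$, and form the sets $\Pi_j$ with $Y=X$. We will show that $\Pi_n=\emptyset$. Theorem \ref{partition} then partitions $X$ into at most $(2K)^{(d+1)^3}$ sets of rank less than $r$. Applying this for $r=d,d-1,\dots,0$ and using Corollary \ref{rank}(1) proves the theorem.

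Suppose that $\Pi_n\ne\emptyset$. List the vertices of $T$ as $t_1,\dots,t_n$ so that each vertex after the first has exactly one earlier neighbor. For $i=1,\dots,n$ we choose a vertex $y_i\in X$, a port $p_i\in\Pi_{n-i}$, and a set $D_i\subseteq X$ with $|D_i|\le\ell$. After step $i$, the following will hold for all $k,m\le i$.
\begin{enumerate}[(a)]
\item The map $t_k\mapsto y_k$ is an isomorphism from $T[\{t_1,\dots,t_i\}]$ onto $G[\{y_1,\dots,y_i\}]$.
\item $y_m\in p_k$ if and only if $m=k$, and $p_k\cap D_m=\emptyset$.
\item Every vertex of $p_k$ has a neighbor in $D_k$.
\end{enumerate}
For $i=1$, take any $p_1\in\Pi_{n-1}$ and any $y_1\in p_1\cap X$. Obtain $D_1$ from Lemma \ref{dominate} with $A=\emptyset$.

Suppose step $i<n$ is complete, and put
\[
A=\{y_1,\dots,y_i\}\cup D_1\cup\dots\cup D_i .
\]
Then $|A|\le n(\ell+1)\le K-\omega-\ell$. Let $t_k$ be the earlier neighbor of $t_{i+1}$. Since $p_k\in\Pi_{n-k}\subseteq\Pi_{n-i}$, there are $y_{i+1}\in X$ and $p_{i+1}\in\Pi_{n-i-1}$ such that $y_{i+1}$ agrees with $p_k$ on $A$, $y_{i+1}\in p_{i+1}$, and $p_{i+1}\cap A=\emptyset$. Obtain $D_{i+1}$ by applying Lemma \ref{dominate} to $p_{i+1}$ and $A$.

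The vertex $y_{i+1}$ lies in $p_{i+1}$, so it is not in $A$. By (b), $p_k\cap A=\{y_k\}$, so $y_k$ is the only neighbor of $y_{i+1}$ in $A$. This gives (a), and (c) holds by the choice of $D_{i+1}$.

It remains to check (b). The new port $p_{i+1}$ contains $y_{i+1}$ and is disjoint from $A\cup D_{i+1}$. For the old ports, note that $y_k\notin D_1\cup\dots\cup D_i$, because $y_k\in p_k$. So $y_{i+1}$ has no neighbor in $D_1\cup\dots\cup D_i$. The vertices of $D_{i+1}$ have no neighbor there either, since they agree with $p_{i+1}$ on $A$. By (c), none of these new vertices lies in $p_1\cup\dots\cup p_i$. Thus (b) holds.

After step $n$ we have a copy of $T$ in $G$, a contradiction.
\end{proof}

For holes we follow the usual practice (see \cite{CSS}) of finding an induced path in one layer of a breadth-first search and closing it through the earlier layers. The difficulty is that the parent of the last vertex may have neighbors all along the path. Stability shows that this cannot always happen.

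\begin{theorem}\label{holes}
Let $G$ have dimension at most $d$ and clique number $\omega$, and let $n\ge2$. If $G$ has no hole of length at least $n$, then
\[
\chi(G)\le(4K)^{(d+1)^4},\qquad\text{where }h=(d+1)(n+1)+2\text{ and }K=\omega+2h+(2n)^{d+1}.
\]
\end{theorem}

\begin{proof}
The parameter $\ell$ enters Sections \ref{treelemma} and \ref{lowering} only through Lemma \ref{dominate}, which is not used here.

Let $r\ge0$ and $\rho(X)\le r$. Choose a vertex in a component of $G[X]$, and let $L_k$ be the set of vertices at distance $k$ from it in $G[X]$. We will show that each layer $L_k$ can be partitioned into at most $(2K)^{(d+1)^3}$ sets of rank less than $r$. Since $\chi(X)$ is at most twice the largest chromatic number of a layer of a component, induction on $r$ then gives
\[
\chi(X)\le\bigl(2(2K)^{(d+1)^3}\bigr)^{r+1},
\]
and the theorem follows.

The layer $L_0$ has one vertex. It has rank $-1$, since the only type over it is the neighborhood of that vertex. Let $k\ge1$, put $Y=L_k$, and form the sets $\Pi_j$. By Theorem \ref{partition} we may suppose, for a contradiction, that $\Pi_h\ne\emptyset$. For each $y\in Y$ fix a neighbor $\pi(y)\in L_{k-1}$.

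Call an induced path $y_1,\dots,y_i$ in $G[Y]$ \emph{good} if $2\le i\le h$ and
\begin{enumerate}[$\bullet$]
\item $\pi(y_1)$ has no neighbor among $y_3,\dots,y_i$, and
\item some $p\in\Pi_{h-i}$ satisfies $p\cap\{\pi(y_1),y_1,\dots,y_i\}=\{y_i\}$.
\end{enumerate}
There is a good path with two vertices. Indeed, take $p\in\Pi_{h-1}$ and $y_1\in p\cap Y$, and apply Definition \ref{ports} with $A=\{\pi(y_1),y_1\}$ to obtain $y_2$ and a port containing it.

\begin{claim}\label{extend}
Let $P$ be a good path with at most $h-(n+1)$ vertices, and let $B\subseteq X$ with $|B|\le(2n)^d$. Then $P$ extends to a good path with $n+1$ more vertices, the last $n$ of which have no neighbor in $B$.
\end{claim}

\begin{proof}
Let $y_1,\dots,y_i$ be good, with $i<h$ and with witnessing port $p$. Apply Definition \ref{ports} to $p$ and $A=B\cup\{\pi(y_1),y_1,\dots,y_i\}$, which has size at most $K-\omega$. We obtain a vertex $y_{i+1}\notin A$ and a port $q$ witnessing that $y_1,\dots,y_{i+1}$ is good. Moreover $q\cap B=\emptyset$. If $p$ was itself disjoint from $B$, then $y_{i+1}$ has no neighbor in $B$. Repeat this step $n+1$ times, each time using the port just obtained.
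\end{proof}

\begin{claim}\label{window}
If $y_1,\dots,y_m$ is good, then $z=\pi(y_m)$ has a neighbor in every set $W$ of $n$ consecutive vertices among $y_3,\dots,y_m$.
\end{claim}

\begin{proof}
Suppose not. Since $z$ is adjacent to $y_m$, it has a first neighbor $y_e$ after $W$. If it also has a neighbor before $W$, let $y_c$ be the last one. Then $z,y_c,\dots,y_e$ is a hole of length greater than $n$.

Otherwise $z\ne\pi(y_1)$, so $k\ge2$. Let $y_c$ be the last neighbor of $\pi(y_1)$ on the path, so that $c\le2$. Join $z$ to $\pi(y_1)$ by a shortest path with interior in $L_0\cup\dots\cup L_{k-2}$, possibly a single edge. Its interior has no neighbor in $Y$. Together with $y_c,\dots,y_e$ it forms a hole of length greater than $n$. Both cases contradict the hypothesis.
\end{proof}

For a good path $P$, let $Z(P)$ be the set of vertices $\pi(y)$, where $y$ is the last vertex of a good path having $P$ as an initial segment. This set is nonempty.

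\begin{claim}\label{mono}
Let $0\le s\le d+1$, and let $P$ be a good path with at most $h-s(n+1)$ vertices. Every coloring of $Z(P)$ with $n^{d+1-s}$ colors has a monochromatic subset of dimension at least $s$.
\end{claim}

\begin{proof}
The case $s=0$ is clear. Assume the claim for some $s\le d$. Let $P$ be good with at most $h-(s+1)(n+1)$ vertices, and color $Z(P)$ with $N=n^{d-s}$ colors. For $i=1,\dots,N+1$ in turn, we find a vertex $v_i$ and a monochromatic set $Z_i\subseteq Z(P)$ with $|Z_i|\le2^s$ and $\dim Z_i\ge s$. The vertex $v_i$ will be adjacent to all of $Z_i$ and to none of $B=Z_1\cup\dots\cup Z_{i-1}$.

Since $|B|\le N2^s\le(2n)^d$, Claim \ref{extend} extends $P$ by $n+1$ vertices to a good path $P_i$ whose last $n$ vertices form a set $W_i$ with no neighbor in $B$. By Claim \ref{window}, each $z\in Z(P_i)$ has a neighbor in $W_i$. Recolor $z$ by the pair consisting of its old color and one such neighbor. This uses at most $Nn=n^{d+1-s}$ colors. The inductive hypothesis for $P_i$ and (D2) give the set $Z_i$, and we let $v_i\in W_i$ be the neighbor recorded in its new color.

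Two of the sets, say $Z_i$ and $Z_j$ with $i<j$, have the same old color. The vertex $v_j$ is adjacent to all of $Z_j$ and none of $Z_i$. By (D1), $\dim(Z_i\cup Z_j)\ge s+1$.
\end{proof}

Apply Claim \ref{mono} with $s=d+1$ to a good path with two vertices. We obtain $\dim V\ge d+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $d$ from Fact \ref{hodges}, and suppose $\omega(G)<n$. A forest on $n$ vertices is an induced subgraph of a tree on $n+1$ vertices: add a vertex with one neighbor in each component. So if (2) fails, Theorem \ref{trees} or Theorem \ref{holes} bounds $\chi(G)$ by a polynomial in $n$ depending only on $\ell$. For suitable $C$, this is at most $n^C$ for all $n\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unavoidable}]
We may assume $n\geq 2$. Suppose that $G$ omits $K_n$ and $H_n$. Let $R$ denote the Ramsey number, and put $\ell=R(n,R(n,n))$. In a half-graph of height $\ell$, there would be $R(n,n)$ indices whose vertices $a_i$ are independent. Among these there would be $n$ indices whose vertices $b_i$ are also independent, giving a copy of $H_n$. So $G$ is $\ell$-edge-stable, and Theorem \ref{main} applies.
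\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
If $\mathcal H$ includes a forest on $n_0$ vertices, apply Theorem \ref{main} with $n=\max\{2,n_0,\omega(G)+1\}$. Otherwise every graph of large enough girth omits all members of $\mathcal H$. Such a graph is also $3$-edge-stable, since a half-graph of height $3$ includes a cycle of length four. These graphs are triangle-free and have unbounded chromatic number \cite{Er}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
By Theorem \ref{main}, the $\ell$-edge-stable members of $\C$ form a polynomially $\chi$-bounded hereditary class. Every graph is obtained from its prime induced subgraphs by repeated substitution. Chudnovsky, Penev, Scott and Trotignon \cite{CPST} proved that the closure under substitution of a polynomially $\chi$-bounded hereditary class is polynomially $\chi$-bounded.
\end{proof}

\begin{remark}
The exponent in Theorem \ref{trees} must grow at least linearly with $d$. Fix $s\geq 2$ and put $t=2s+1$. With high probability, the random graph on $N$ vertices with edge probability $N^{-1/s}$ has no $K_{t,t}$ subgraph and has independence number $O(N^{1/s}\log N)$. It is then $2t$-edge-stable and has clique number less than $2t$. Its dimension is also less than $2t$, since following the digit $1$ for $t$ steps in a tree of height $2t$ exhibits a $K_{t,t}$. It omits a star on $n=N^{1/s+o(1)}$ vertices, and its chromatic number is at least $n^{s-1-o(1)}$.
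\end{remark}

\section{An infinitary version}\label{infinitary}

A tree is \emph{rayless} if it has no infinite path. Examples are the finite trees and the countably branching trees of finite height. In the infinite setting the threshold $K$ disappears, and the coloring step becomes simpler.

\begin{theorem}\label{infinite}
Let $G$ be an edge-stable graph with no infinite clique. If the chromatic number of $G$ is uncountable, then $G$ contains every countable rayless tree.
\end{theorem}

\begin{proof}
Let $G$ be $\ell$-edge-stable, and take $d$ from Fact \ref{hodges}. In Definition \ref{types}, let $A$ range over all finite sets. Then $S(X)$ is the closure of $\{N(y):y\in X\}$ in the compact space $2^V$, and $S^r$ is the $r$th Cantor--Bendixson derivative of $S(V)$. Define $\rho$ as before. The proofs of Lemma \ref{tree}(1),(2) and Corollary \ref{rank}(1) are unchanged.

If $\rho(X)\le r$, then each $x\in X$ lies in only finitely many members of $S^r\cap S(X)$. Otherwise an accumulation point of these members would belong to $S^{r+1}\cap S(X)$ and contain $x$. The maximal cliques $Q_p$ are finite, so \eqref{outside} and Lemma \ref{dominate} hold, the latter for every finite $A$.

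Suppose that $G$ omits a countable rayless tree $T$. It suffices to partition each set $X$ with $\rho(X)=r\ge0$ into countably many sets of smaller rank, since $d+1$ rounds then color $G$ with countably many colors. Define $\Pi_\alpha$ for ordinals $\alpha$ as in Definition \ref{ports}, with $Y=X$, with $A$ ranging over the finite subsets of $X$, and with intersections at limit stages.

Enumerate $T$ as $t_1,t_2,\dots$ so that each vertex after the first has exactly one earlier neighbor, its parent. Since $T$ is countable and rayless, we can assign countable ordinals $o(t)$ to its vertices so that each child has a smaller value than its parent.

We claim that $\Pi_{o(t_1)}=\emptyset$. Otherwise, carry out the construction in the proof of Theorem \ref{trees}, now choosing $p_i\in\Pi_{o(t_i)}$. This is possible because $p_k\in\Pi_{o(t_{i+1})+1}$ when $t_k$ is the parent of $t_{i+1}$, and because the set $A$ is finite at each step. The result is a copy of $T$, a contradiction.

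So each port $p$ has a level $\beta<o(t_1)$, with $p\in\Pi_\beta\setminus\Pi_{\beta+1}$. Choose a finite witness $A_p$, and let $F_p$ be the finite set of ports intersecting it. Consider the digraph with an arc from $p$ to each member of $F_p\setminus\{p\}$. Applying Fact \ref{digraph} separately to the ports of each out-degree gives a proper coloring of this digraph with countably many colors. Refine it so that the color of a port also determines its level.

Color each $y\in X$ by the finite set of colors of the ports containing $y$. This uses countably many colors. Suppose that a class $X'$ has rank at least $r$. Then there are a port $p\in S(X')$ and a vertex $y\in p\cap X'$. Choose $y'\in X'$ agreeing with $p$ on $A_p\cup Q_p$. Since $y$ and $y'$ have the same color, $y'$ lies in a port $q$ with the same color, and hence the same level, as $p$. The choice of $A_p$ gives $q\in F_p$, and \eqref{outside} gives $q\ne p$. This contradicts the properness of the coloring of the ports.
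\end{proof}

\end{document}
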